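\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\def\Z{{\mathbb{Z}}}
\def\MA{{\mathbb{A}}}
\def\MB{{\mathbb{B}}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Basis}{\mathrm{Basis}}
\newcommand{\val}{\mathrm{val}}

\title{How does a group algebra of a free group recognize the group?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kharlampovich and Myasnikov on elementary
equivalence of group algebras of free groups. If $F$ is a non-trivial free group of
finite rank, then $K(F)$ and $L(H)$ are elementarily equivalent exactly when $H$ is
isomorphic to $F$ and the fields $K$ and $L$ have the same weak second order theory.
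The group is recognized by one formula, which says that a Cayley graph is a tree.
The weak second order theory of the field is recovered by Lagrange interpolation.
The proof needs no assumption on the group $H$ or on the fields. The same ideas apply
to rings with a Noetherian centralizer and to group algebras of limit groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Tarski's classification problem asks which structures in a given class have the same
first-order theory. All non-abelian free groups do \cite{KM06,Sela6}. For rings the
answers are quite different. Robinson interpreted arithmetic in polynomial rings
\cite{Rob}, and Bauval showed that the theory of a polynomial ring over a field
amounts to the weak second order theory of the field \cite{Bauval}. Kharlampovich and
Myasnikov obtained results of this kind for free associative algebras \cite{assoc}
and then for group algebras \cite{KM}. The main theorem of the latter paper
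\cite[Theorem 14]{KM} concerns a free group $F$ of finite rank, an infinite field
$K$, a field $L$, and a group $H$ in which some element has a finitely generated
centralizer in $L(H)$. It states that $K(F)\equiv L(H)$ if and only if $H\cong F$ and
$K$, $L$ are equivalent in the weak second order logic.

The proof in \cite{KM} constructs a bi-interpretation of $K(F)$ with the list
superstructure over $K$. It defines polynomial subrings and arithmetic inside
centralizers, and then encodes words by products that can be decoded using Cohn's
theory of non-commutative unique factorization. We do not know of another proof.
Bi-interpretation is also the method of the later work on rich structures \cite{KMS}
and on Laurent polynomials \cite{MN}. Group rings in a language that names the group
and the coefficients are studied in \cite{FGKRS}; here we use only the ring language.

In this paper we prove the theorem directly, without the condition on centralizers
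and for arbitrary fields (Theorem \ref{th:main}). Along the way we get a short formula
defining the free bases of $F$ (Theorem \ref{th:bases}, cf.\ \cite[Theorem 9]{KM}).
We then treat the version in which $L(H)$ is replaced by a ring with a Noetherian
centralizer (Theorem \ref{th:rings}, which is \cite[Theorem 15]{KM}), and the version
for limit groups, again with no condition on centralizers (Theorem \ref{th:limit},
cf.\ \cite[Theorem 17]{KM}). The bi-interpretability theorem of \cite{KM} and its
other consequences are neither used nor reproved.

The proof rests on two observations. First, elements $h_1,\ldots,h_n$ form a free
basis of a group $H$ if and only if each element of $L(H)$ has a unique expression
\[
a+(h_1-1)r_1+\cdots+(h_n-1)r_n,\qquad a\in L,\quad r_i\in L(H).
\]
This is a first-order condition, so words of unbounded length never have to be
encoded. Second, for $1\ne x\in F$ a non-zero element of $K(F)$ is divisible by $x-a$
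for only finitely many $a\in K^*$. Together with interpolation this lets us quantify
over finite relations on $K$, with no need to define polynomial subrings or arithmetic.

The ingredients have a history. The first observation is the classical description
of the augmentation ideal of a free group \cite{Fox,Brown}. Detecting the rank by an
ideal of codimension one is an idea used for free associative algebras in
\cite{assoc}. The formula for scalars comes from \cite{KM}. Divisibility by $x-a$ is
used to evaluate polynomials in \cite{assoc,KM}, in the tradition of
\cite{Rob,Bauval}. Representing sets by graphs up to bisimulation is standard
\cite{Aczel}. Our contribution is to show that these suffice.

We fix some terminology. Rings have an identity and are considered in the language
$\{+,\cdot,0,1\}$. An \emph{interpretation} of a structure $\MA$ in a structure $\MB$
is a map from a definable set of tuples of $\MB$ onto $\MA$, under which equality and
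the basic relations and operations of $\MA$ have definable preimages. A family of
interpretations is \emph{uniform} if its members are given by the same formulas.
We use the following standard fact \cite[Section 5.3]{Hodges}.

\begin{lemma}\label{le:int}
Suppose that $\MA$ is interpreted in $\MB$ with parameters $\bar p$. For each sentence
$\phi$ there is a formula $\phi^*$, depending only on $\phi$ and on the formulas of
the interpretation, such that $\MA\models\phi$ if and only if
$\MB\models\phi^*(\bar p)$.
\end{lemma}

In Section \ref{se:group} we recover the group. In Section \ref{se:wso} we recover the
weak second order theory of the field and finish the proof of the main theorem.
Section \ref{se:further}, on which nothing earlier depends, contains the two extensions.

\section{Group rings}\label{se:group}

\subsection{Scalars and units}

A group is \emph{orderable} if it has a linear order invariant under left and right
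multiplication. Free groups are orderable \cite[Chapter 13]{Passman}. Let $G$ be
orderable and $K$ a field. In a product of two non-zero elements of $K(G)$, the
product of the least terms and the product of the greatest terms cannot cancel.
Hence $K(G)$ is a domain, and its units are the elements $\lambda g$ with
$\lambda\in K^*$, $g\in G$. It follows that the formula
\[
\Sc(a):\qquad a=0\ \vee\ a=1\ \vee\ (a\text{ and }a-1\text{ are units})
\]
defines $K$ in $K(G)$. In any ring, we call the elements satisfying $\Sc$
\emph{scalars}.

\begin{lemma}\label{le:units}
Let $G$ be an orderable group, $H$ a group, and $K,L$ fields with $K(G)\equiv L(H)$.
Then $\Sc$ defines $L$ in $L(H)$, and every unit of $L(H)$ has the form $\lambda h$
with $\lambda\in L^*$, $h\in H$.
\end{lemma}

\begin{proof}
By elementary equivalence the scalars of $L(H)$ form a subfield $k$, and clearly
$L\subseteq k$. The augmentation $\varepsilon:L(H)\to L$ is injective on the field $k$
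and is the identity on $L$. So $c=\varepsilon(c)\in L$ for all $c\in k$.

For every $m$ the following sentence is true in $K(G)$, and therefore in $L(H)$:
if a unit $u$ equals $a_1v_1+\cdots+a_mv_m$, with scalars $a_j$ and units $v_j$, then
$u$ is a scalar multiple of some $v_j$. Apply it to the expansion of a unit of $L(H)$
in the basis $H$.
\end{proof}

\subsection{Definability of bases}

For any group $H$, field $L$, and $h_1,\ldots,h_n\in H$, consider the map
\[
\partial:L(H)^n\to L(H),\qquad \partial(r_1,\ldots,r_n)=\sum_{i=1}^n(h_i-1)r_i .
\]

\begin{lemma}\label{le:cayley}
The image of $\partial$ has codimension one over $L$ if and only if the $h_i$ generate
$H$. The map $\partial$ is injective if and only if every non-empty reduced word in the
$h_i$ is non-trivial in $H$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph with vertex set $H$ and, for each $i$ and $g\in H$, an edge
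from $g$ to $h_ig$. Identify this edge with the vector having $g$ in position $i$ and
zeros elsewhere. Then $\partial$ is the boundary map of $\Gamma$ with coefficients in
$L$. The dimension of its cokernel is the number of components of $\Gamma$, and its
kernel is zero exactly when $\Gamma$ has no cycles.
\end{proof}

The next lemma removes scalar factors from units.

\begin{lemma}\label{le:twist}
Let $u_i=\lambda_ih_i$, where $\lambda_i\in L^*$ and $h_i\in H$, and let
$J=\sum_{i=1}^n(u_i-1)L(H)$. If $L(H)=L\oplus J$, then some automorphism of the
$L$-algebra $L(H)$ takes each $u_i$ to $h_i$.
\end{lemma}

\begin{proof}
The right ideal $J$ is two-sided, since $(L+J)J\subseteq J$. So the projection
$\chi:L(H)\to L$ along $J$ is an algebra homomorphism, and $\chi(u_i)=1$. The
automorphism given by $h\mapsto\chi(h)h$, $h\in H$, takes $u_i$ to $\chi(u_i)h_i=h_i$.
\end{proof}

Let $\Basis_n(u_1,\ldots,u_n)$ be the formula saying that the $u_i$ are units and
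\[
\forall f\ \exists!\,(a,r_1,\ldots,r_n)\ \Big(\Sc(a)\ \wedge\
f=a+\sum_{i=1}^n(u_i-1)r_i\Big).
\]

\begin{theorem}\label{th:bases}
Let $G$ be orderable and $K(G)\equiv L(H)$. The tuples satisfying $\Basis_n$ in $L(H)$
are exactly the tuples $(\lambda_1h_1,\ldots,\lambda_nh_n)$, where $\lambda_i\in L^*$
and $h_1,\ldots,h_n$ is a free basis of $H$.
\end{theorem}

\begin{proof}
Suppose that $\Basis_n(u_1,\ldots,u_n)$ holds. By Lemma \ref{le:units} the scalars are
the elements of $L$, and $u_i=\lambda_ih_i$. By Lemma \ref{le:twist},
$\Basis_n(h_1,\ldots,h_n)$ holds too. Thus $\partial$ is injective with image of
codimension one, and the $h_i$ form a free basis by Lemma \ref{le:cayley}.

Conversely, let $h_1,\ldots,h_n$ be a free basis. By Lemma \ref{le:cayley}, $\partial$
is injective, and its image, which lies in $\ker\varepsilon$, is all of
$\ker\varepsilon$. So $\Basis_n(h_1,\ldots,h_n)$ holds. Finally,
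$h_i\mapsto\lambda_ih_i$ extends to an automorphism of $L(H)$.
\end{proof}

In particular, for a free group $F$ of rank $n$ and any field $K$, the formula
$\Basis_n$ defines the free bases in the group $F\cong K(F)^*/K^*$.

\section{Weak second order logic and elementary equivalence}\label{se:wso}

\subsection{Hereditarily finite sets}

For a field $K$, let $HF(K)$ be the least collection that contains the elements of $K$,
regarded as atoms, and contains all of its own finite subsets. Its language consists of
$\in$, a predicate for $K$, and the graphs of the field operations. As in \cite{KM},
fields $K$ and $L$ are \emph{equivalent in the weak second order logic} if
$HF(K)\equiv HF(L)$. The next lemma is folklore; compare \cite[Section 2.2]{assoc}.

\begin{lemma}\label{le:easy}
For a fixed finitely presented group $G$, the ring $K(G)$ is interpretable in $HF(K)$
without parameters, uniformly in $K$.
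\end{lemma}

\begin{proof}
The usual set-theoretic formulas define in $HF(K)$ the natural numbers (as finite
ordinals), finite functions, and finite sequences. A recursion along a finite sequence
is expressed by asserting that the sequence of its intermediate values exists. Thus we
can define sums of finite families in $K$, words in the generators of $G$ and their
inverses, and concatenation. Equality of words in $G$ is also definable: it asserts
the existence of a finite chain of insertions and deletions of relators and of pairs of
mutually inverse letters.

Let a function $f$ from a finite set of words to $K$ represent $\sum_uf(u)u\in K(G)$.
The coefficient of this element at a word $w$ is the sum of the $f(u)$ with $u=w$ in
$G$. The coefficient of the product of the elements represented by $f$ and $f'$ is the
sum of the $f(u)f'(v)$ with $uv=w$ in $G$. These sums are definable. Hence so are
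equality, addition and multiplication, by formulas that do not depend on $K$.
\end{proof}

\subsection{Finite relations in a group algebra}

In this subsection $K$ is infinite, $G$ is a non-trivial orderable group, $R=K(G)$, and
$x$ is a unit of $R$ that is not a scalar. For $p,q,r\in R$ put
\[
D(p,q,r)=\{(b,c)\in K^2\ :\ p,\ q-b,\ r-c\in(x-a)R\ \text{ for some }a\in K^*\}.
\]
Membership in $D(p,q,r)$ is expressed by one ring formula in $x,p,q,r,b,c$.

\begin{lemma}\label{le:finite}
An element $p\ne0$ of $R$ lies in $(x-a)R$ for only finitely many $a\in K^*$. The sets
$D(p,q,r)$ with $p\neq0$ are exactly the finite subsets of $K^2$.
\end{lemma}

\begin{proof}
Write $x=\lambda g$ with $\lambda\in K^*$ and $1\neq g\in G$. Since $g$ has infinite
order, $K[x,x^{-1}]$ is a ring of Laurent polynomials, and
\[
R=\bigoplus_{t\in T}K[x,x^{-1}]\,t,
\]
where $T\ni1$ is a set of representatives of the cosets $\langle g\rangle t$. An
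element lies in $(x-a)R$ if and only if all its coordinates vanish at $a$. This proves
the first claim. It also shows that $K\cap(x-a)R=0$, so each $a$ contributes at most one
pair to $D(p,q,r)$. Hence this set is finite when $p\ne0$.

Conversely, given pairs $(b_1,c_1),\ldots,(b_m,c_m)$, choose distinct
$a_1,\ldots,a_m\in K^*$. Put $p=\prod_j(x-a_j)$, and take polynomials $q,r\in K[x]$ with
$q(a_j)=b_j$ and $r(a_j)=c_j$. Then $D(p,q,r)$ consists of the given pairs.
\end{proof}

\begin{prop}\label{pr:HF}
The structure $HF(K)$ is interpretable in $K(G)$ with the parameter $x$, uniformly in
$K$, $G$ and $x$.
\end{prop}

\begin{proof}
By Lemma \ref{le:finite}, ring formulas can quantify over the elements of $K$ and over
the finite subsets of $K^2$, the latter being given by triples $(p,q,r)$. We use nothing
else.

A \emph{code} is a triple $(E,\ell,v)$ in which $E\subseteq K^2$ is a finite set of
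directed edges with no directed cycle, $\ell\subseteq K^2$ is a finite partial function,
and $v\in K$. Being a code is definable. Indeed, $E$ has a directed cycle if and only if
it has a non-empty subset $E_0$ in which the end of every edge is the beginning of an
edge of $E_0$. Call $c$ \emph{labelled} if $\ell(c)$ is defined, and call $d$ a
\emph{child} of $c$ if $(c,d)\in E$. For $c\in K$ define recursively
\[
\val(c)=\begin{cases}
\ell(c)&\text{if $c$ is labelled},\\
\{\val(d): d\text{ is a child of }c\}&\text{otherwise}.
\end{cases}
\]
The code represents $\val(v)\in HF(K)$. Every $s\in HF(K)$ has a code: name $s$ and the
members of its transitive closure by distinct elements of the infinite set $K$, join
each set to its members, and label each atom by itself.

Two codes $(E,\ell,v)$ and $(E',\ell',v')$ represent the same element if and only if
there is a finite $Z\subseteq K^2$ containing $(v,v')$ such that for each $(c,c')\in Z$
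one of the following holds:
\begin{itemize}
\item $c$ and $c'$ are labelled, and $\ell(c)=\ell'(c')$;
\item $c$ and $c'$ are unlabelled, every child $d$ of $c$ has $(d,d')\in Z$ for some
child $d'$ of $c'$, and every child $d'$ of $c'$ has $(d,d')\in Z$ for some child $d$
of $c$.
\end{itemize}
Here $c$ refers to the first code and $c'$ to the second. If $Z$ exists, then
$\val(c)=\val'(c')$ for all $(c,c')\in Z$, by induction on the length of the longest
path from $c$. If $\val(v)=\val'(v')$, take for $Z$ the pairs $(c,c')$ with equal values
such that $c$ is reachable from $v$ and $c'$ from $v'$.

So equality is definable. Next, $\val(v)\in\val'(v')$ means that $v'$ is unlabelled and
has a child $d'$ with $\val(v)=\val'(d')$. Finally, a code represents an atom exactly
when $v$ is labelled, and the field operations are applied to the labels $\ell(v)$.
\end{proof}

\subsection{Elementarily equivalent group algebras}

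\begin{cor}\label{co:fields}
Let $G$ be a non-trivial finitely presented orderable group, and let $K,L$ be fields.
Then $K(G)\equiv L(G)$ if and only if $HF(K)\equiv HF(L)$.
\end{cor}

\begin{proof}
If $HF(K)\equiv HF(L)$, apply Lemmas \ref{le:int} and \ref{le:easy}. Suppose that
$K(G)\equiv L(G)$. Then $K\equiv L$, because $\Sc$ defines both fields. If they are
finite, they are isomorphic and we are done. If they are infinite, then by
Proposition \ref{pr:HF} and Lemma \ref{le:int} a sentence $\phi$ holds in $HF(K)$ if and
only if the sentence ``$\phi^*(x)$ for every non-scalar unit $x$'' holds in $K(G)$.
The same is true for $L$, with the same $\phi^*$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $F$ be a free group of finite rank $n\geq1$, let $H$ be any group, and let $K,L$ be
any fields. Then $K(F)\equiv L(H)$ if and only if
\begin{itemize}
\item $H\cong F$, and
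\item $HF(K)\equiv HF(L)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{th:bases}, the sentence $\exists\bar u\,\Basis_n(\bar u)$ holds in
$K(F)$. If $K(F)\equiv L(H)$, it holds in $L(H)$, and the same theorem shows that $H$ is
free of rank $n$. So either side of the equivalence implies $H\cong F$, and
Corollary \ref{co:fields} completes the proof.
\end{proof}

\begin{remark}
The condition $n\ge1$ is implicit in \cite{KM} and cannot be omitted. The fields
$\overline{\mathbb Q}$ and $\mathbb C$ are elementarily equivalent, but the weak second
order logic can say that every element is algebraic.
\end{remark}

\section{Other rings and other groups}\label{se:further}

\subsection{Rings elementarily equivalent to group algebras of free groups}

With two non-commuting units, interpolation encodes finite subsets of the whole algebra,
much as G\"odel's $\beta$-function encodes finite sequences of integers. This gives the
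following result.

\begin{theorem}\label{th:rings}
Let $F$ be a free group of finite rank $n$ and $K$ an infinite field. Let
$B\equiv K(F)$ be a ring with a non-central unit whose centralizer is left or right
Noetherian. Then $B\cong L(F)$ for a field $L$ with $HF(K)\equiv HF(L)$.
\end{theorem}

\begin{proof}
By elementary equivalence, $B$ is a domain, its scalars form an infinite central
subfield $L$, and some tuple $\bar u$ in $B$ satisfies $\Basis_n$. In $K(F)$, distinct
reduced words in any tuple satisfying $\Basis_n$ are linearly independent over the
scalars, by Theorem \ref{th:bases}. For each finite set of words this is a first-order
statement. So the subring $B_0$ generated by $L$ and the $u_i^{\pm1}$ is isomorphic to
$L(F)$. In view of Theorem \ref{th:main} it remains to show that $B_0=B$.

Let $S$ be $K(F)$ or $B$, and let $x,y$ be non-commuting units of $S$. For $S=B$ we take
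for $x$ the given unit, with Noetherian centralizer $C$. A suitable $y$ exists, because
in $K(F)$ an element that commutes with all units is central. Below, $a$ and $a_j$
denote non-zero scalars. The element $x-a$ is not a unit, since otherwise $a^{-1}x$
would satisfy $\Sc$. As $S$ is a domain, $x-a$ has no one-sided inverse either.
Call a subset of $S$ \emph{coded} if it has the form
\[
\{f\in S\ :\ p,\ q-f\in(x-a)S\ \text{ and }\ r-f\in(y-a)S\ \text{ for some }a\},
\]
where $p,q,r\in S$, $p\ne0$ and $px=xp$. We claim that the coded sets are exactly the
finite sets.

1) \emph{Each $a$ contributes at most one $f$.} We need $(x-a)S\cap(y-a)S=0$, and by
elementary equivalence it suffices to prove this in $K(F)$. There $x=\lambda g$ and
$y=\mu h$, where $g,h\in F$ do not commute and hence form a free basis of a subgroup
$F_0$. By Theorem \ref{th:bases}, $(a^{-1}x,a^{-1}y)$ satisfies $\Basis_2$ in $K(F_0)$,
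so the intersection is zero in $K(F_0)$. It is then zero in $K(F)$, which is a free left
$K(F_0)$-module.

2) \emph{Only finitely many $a$ contribute.} For $K(F)$ this is Lemma \ref{le:finite}.
Suppose that in $B$ the element $p_0=p$ lies in $(x-a_i)B$ for distinct
$a_1,a_2,\ldots$\,. Define $p_j$ inductively by $p_{j-1}=(x-a_j)p_j$. The induction
continues because
\[
(a_i-a_j)p_j=p_{j-1}-(x-a_i)p_j\in(x-a_i)B\qquad(i>j).
\]
Cancelling $x-a_j$ shows that each $p_j$ is a non-zero element of $C$. Since $x-a_j$ is
central in $C$ and is not invertible, the chains $(p_jC)$ and $(Cp_j)$ are both strictly
increasing. This is a contradiction.

3) \emph{Every finite set $\{f_1,\ldots,f_m\}$ is coded.} Choose distinct
$a_1,\ldots,a_m$ and polynomials $e_j$ with scalar coefficients such that
$e_j(a_i)=\delta_{ij}$. Put
\[
p=\prod_j(x-a_j),\qquad q=\sum_je_j(x)f_j,\qquad r=\sum_je_j(y)f_j .
\]
Since $1\notin(x-a)S$, we have $p\in(x-a)S$ only for $a=a_1,\ldots,a_m$, and $a_j$
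contributes $f_j$. This proves the claim.

An element $f$ lies in the subring generated by the scalars and the $u_i^{\pm1}$ if and
only if it lies in a finite set $P$ with the following property: $P$ is the only subset
$Q\subseteq P$ that contains all scalars and all $u_i^{\pm1}$ belonging to $P$, and
contains every sum or product of two elements of $Q$ that belongs to $P$. Indeed, if $f$
lies in the subring, let $P$ consist of the values of the subterms of an expression for
$f$. Conversely, given $P$, take for $Q$ its intersection with the subring.

With $P$ and $Q$ ranging over coded sets, this criterion is a first-order formula in
$f,\bar u,x,y$. In $K(F)$ it holds for all $f$, all $\bar u$ satisfying $\Basis_n$, and
all non-commuting units $x,y$. So the same is true in $B$, and by the claim $B_0=B$.
\end{proof}

\subsection{Group algebras of limit groups}

A \emph{limit group} is a finitely generated fully residually free group. Limit groups
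are finitely presented \cite{KM98,Sela1}. They embed in direct products of free groups,
so they are orderable. To recognize them we add $2$-cells to the graph $\Gamma$.

\begin{theorem}\label{th:limit}
Theorem \ref{th:main} remains true with $F$ replaced by any non-trivial limit group $G$.
\end{theorem}

\begin{proof}
By Corollary \ref{co:fields} it suffices to show that $K(G)\equiv L(H)$ implies
$H\cong G$. Let $G=\langle x_1,\ldots,x_n\mid w_1,\ldots,w_m\rangle$. Given elements
$h_1,\ldots,h_n\in H$ satisfying these relations, form a complex $Y$ by attaching to
$\Gamma$ a $2$-cell for each $j$ and each vertex $g$, along the loop at $g$ obtained by
reading $w_j$ from right to left. The boundary of this cell is $d_jg$, where the
coordinates of $d_j\in L(H)^n$ are signed sums of words in the $h_i$ determined by $w_j$
alone (its Fox derivatives). Thus $H_1(Y;L)=0$ is expressed by a fixed ring formula
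$\alpha(h_1,\ldots,h_n)$, which says that $\ker\partial\subseteq\sum_jd_jL(H)$.

For $G$ itself and its generators, $Y$ is the simply connected Cayley complex
$\widetilde Y$. So $K(G)$ contains units $u_1,\ldots,u_n$ such that the relations $w_j$
hold, $\alpha(\bar u)$ holds, and the ring is the direct sum of the scalars and the right
ideal generated by the $u_i-1$. Hence $L(H)$ contains such units too. By Lemmas
\ref{le:units} and \ref{le:twist} we may take them to be elements $h_i$ of $H$.
By Lemma \ref{le:cayley} the homomorphism $G\to H$, $x_i\mapsto h_i$, is onto. If $M$ is
its kernel, then $Y=\widetilde Y/M$, and so
\[
(M/[M,M])\otimes_{\Z}L\cong H_1(Y;L)=0 .
\]
If $M\neq1$, then by residual freeness $M$ maps onto a non-trivial subgroup of a free
group, and hence onto $\Z$. This contradicts the last equality. Therefore $H\cong G$.
\end{proof}

\end{document}
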